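\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Gaussian Lower Solutions and Spreading Speeds]{Gaussian Lower Solutions and Spreading Speeds in Nonlocal Dispersal Fisher-KPP Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the spreading speed theorem of Xu, Li and Ruan for Fisher-KPP equations with an asymmetric dispersal kernel. First, we show that a wide Gaussian minus a small constant is a lower solution at every speed strictly between the two spreading speeds. The kernel is not truncated, no characteristic equation is solved, and one profile serves a whole compact interval of speeds. Second, the height of this profile can grow almost to $1$, so the same comparison proves convergence to $1$. Third, we use the profile to find the spreading speeds for exponentially decaying initial data, without symmetry or monotonicity of the kernel.
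\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of solutions to
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&u_t=k*u-u+f(u),&&t>0,\ x\in\R,\\
&u(0,x)=u_0(x),&&x\in\R,
\end{aligned}
\right.
\end{equation}
where $k*u(t,x)=\int_\R k(y)u(t,x-y)\,dy$ and $u_0$ is continuous with $0\leqslant u_0\leqslant1$. The reaction term is of Fisher-KPP type:
\begin{itemize}
\item[(H)] $f\in C^1([0,1])$, $f(0)=f(1)=0$, and $0<f(s)\leqslant f'(0)s$ for $s\in(0,1)$.
\end{itemize}
The kernel $k$ is a continuous probability density, not necessarily even, such that
\begin{itemize}
\item[(K1)] $\int_\R k(y)e^{\lambda|y|}dy<+\infty$ for some $\lambda>0$;
\item[(K2)] $k$ vanishes identically neither on $(0,+\infty)$ nor on $(-\infty,0)$.
\end{itemize}
These assumptions are in force throughout. Put
\[
H(\lambda)=\int_\R k(y)e^{\lambda y}dy-1+f'(0)\in(-\infty,+\infty],\qquad c(\lambda)=\frac{H(\lambda)}{\lambda}\quad(\lambda\neq0),
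\]
and
\begin{equation}\label{speeds}
c_l^*=\sup_{\lambda<0}c(\lambda),\qquad c_r^*=\inf_{\lambda>0}c(\lambda).
\end{equation}

The theory of spreading speeds goes back to Aronson and Weinberger \cite{AW} for reaction-diffusion equations, and to Diekmann \cite{D} and Weinberger \cite{W}, among others, for integral models. For \eqref{eq}, Lutscher et al.\ \cite{LPL} showed, under extra conditions on $k$, that a localized population invades the region $c_l^*t<x<c_r^*t$. Xu, Li and Ruan \cite[Theorem 3.3]{XLR} gave the result under (H), (K1) and (K2) alone, and this is the theorem that we reprove. For higher dimensions, see Finkelshtein et al.\ \cite{FKT}, Guo et al.\ \cite{GLL} and Alfaro et al.\ \cite{ADR}.

The upper estimate is immediate, and the known proofs differ in the lower estimate. Xu et al.\ build two lower solutions from three exponentials each, with speeds near $c_r^*$ and $c_l^*$. They reach intermediate speeds by running one after the other, and quote \cite{W} for convergence to $1$. Du, Fang and Ni \cite{DFN}, assuming $k(0)>0$ but not (K1), compute the limit of a principal eigenvalue on expanding intervals and then study the nonlinear problem on those intervals. Jin and Zhou \cite{JZ}, who allow time-dependent coefficients, truncate the kernel and use damped cosines in the manner of \cite{D}. The speed of each cosine is tied to its damping rate, so they vary that rate to cover the spreading interval. They then prove convergence to $1$ by a separate argument.

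Our proof rests on the single function
\begin{equation}\label{gauss}
\underline u(t,x)=q(t)\big(e^{-a(x-ct)^2}-\theta\big),
\end{equation}
with $a$ and $\theta$ small. We use it in three ways.

First, it handles all speeds together. A speed $c$ lies in $(c_l^*,c_r^*)$ exactly when $c\lambda<H(\lambda)$ for \emph{every} real $\lambda$, so there is no need to select a decay rate. The Gaussian $g(z)=e^{-az^2}$ has decay rate $2az$ at the point $z$, and satisfies the exact identity
\begin{equation}\label{id}
k*g(z)=g(z)\int_\R k(y)e^{2azy-ay^2}dy.
\end{equation}
Thus the differential inequality at $z$ is a perturbation of $c\lambda<H(\lambda)$ at $\lambda=2az$. The factor $e^{-ay^2}$ makes the integral finite for every rate.

Second, a wide Gaussian is nearly flat wherever it is not small, and there the reaction outweighs the dispersal. Hence $q(t)$ may grow almost to $1$, and convergence to $1$ needs no second argument.

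Third, by starting \eqref{gauss} in the tail of $u_0$, we recover the result of \cite[Theorem 4.2]{XLR} on exponentially decaying initial data under fewer assumptions.

\begin{remark}\rm
The closest precedent known to us is the test function used by Du et al.\ \cite[Section 3]{DFN} for compactly supported kernels. Its logarithm is concave and piecewise linear, and is steep enough at the ends to allow a cut-off. One may view \eqref{gauss} as a smooth counterpart, for which \eqref{id} replaces the estimates at the corners and the truncation of $k$. Finkelshtein and Tkachov \cite{FT} used a widening Gaussian, moving at the mean drift of $k$, to prove the hair-trigger effect. A Gaussian minus a constant is also the barrier in Hopf's lemma \cite[Lemma 3.4]{GT}, and evaluating $H$ at a local decay rate is the idea of geometric optics \cite{ES}. No result of these works is used in our proofs.
\end{remark}

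Section 2 collects elementary facts. Section 3 contains the lower solution and the proof of the spreading speed theorem. Section 4, which is not needed for that proof, treats exponentially decaying initial data.

\section{Basic properties of spreading speeds and solutions}

We begin with the numbers \eqref{speeds}. By (K2), for small $b>0$ the function $k(y)e^{-y^2}$ has integral at least $b$ over each of $(b,+\infty)$ and $(-\infty,-b)$. Hence
\begin{equation}\label{growth}
\int_\R k(y)e^{\lambda y-y^2}dy\geqslant be^{b|\lambda|}\quad\text{for }\lambda\in\R.
\end{equation}
Also, $e^s\geqslant1+s$ gives $H(\lambda)\geqslant f'(0)+J\lambda$, where $J=\int_\R k(y)y\,dy$. So $c(\lambda)\to+\infty$ as $\lambda\to0^+$ and as $\lambda\to+\infty$. Now $H$ is lower semicontinuous by Fatou's lemma, finite near $0$, and strictly convex where finite. Therefore $c_r^*=c(\lambda_r^*)$ for a unique $\lambda_r^*>0$, and likewise $c_l^*=c(\lambda_l^*)$ for a unique $\lambda_l^*<0$. It follows that $c_l^*<J<c_r^*$ and
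\begin{equation}\label{char}
c\in(c_l^*,c_r^*)\quad\Longleftrightarrow\quad c\lambda<H(\lambda)\ \text{ for all }\lambda\in\R.
\end{equation}

Extend $f$ by zero outside $[0,1]$. Then $f$ is nonnegative and Lipschitz on $\R$, say with constant $K$. So \eqref{eq}, viewed as an ordinary differential equation in the space of bounded continuous functions, has a unique global solution $u$. Write
\[
\cL w=w_t-k*w+w.
\]
Let $w$ be continuous and $C^1$ in $t$, with $k*|w|$ finite. We call $w$ a \emph{lower solution} if $\cL w\leqslant f(w)$ and an \emph{upper solution} if $\cL w\geqslant f(w)$. It may take negative values. The next two lemmas are standard, and we include their proofs.

\begin{lemma}[Comparison principle]\label{comp}
Let $\underline u$ and $\bar u$ be a lower and an upper solution on $[t_0,t_1]\times\R$, with $\underline u-\bar u$ bounded above. If $\underline u\leqslant\bar u$ at $t=t_0$, then $\underline u\leqslant\bar u$ on $[t_0,t_1]\times\R$. In particular, $0\leqslant u\leqslant1$.
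\end{lemma}

\begin{proof}
Let $d=\underline u-\bar u$ and $D(t)=\sup_x\max\{d(t,x),0\}$. Wherever $d>0$ we have $d_t\leqslant k*d+Kd\leqslant(1+K)D$. Hence $D(t)\leqslant(1+K)\int_{t_0}^tD(s)\,ds$, and $D\equiv0$ by Gronwall's inequality.
\end{proof}

\begin{lemma}[Positivity]\label{pos}
If $u_0(x_1)>0$ for some $x_1$, then $u(t,x)>0$ for all $t>0$ and $x\in\R$.
\end{lemma}

\begin{proof}
Let $P$ be the set of $x$ such that $u(t,x)>0$ for all $t>0$. From $(e^tu)_t\geqslant e^t\,k*u\geqslant0$ and continuity, we see that $x_1\in P$, and that $x+y\in P$ whenever $x\in P$ and $k(y)>0$. By (K2), $k$ is positive on an interval $(\alpha,\beta)$ with $\alpha>0$ and at a point $-\gamma<0$. Given $x\in\R$, for a large integer $n$ the interval $x_1+(n\alpha,n\beta)\subset P$ lies to the right of $x$ and is longer than $\gamma$. It therefore contains $x+j\gamma$ for some integer $j\geqslant1$, and so $x\in P$.
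\end{proof}

\section{A short proof of spreading speeds}

All the work is in the following lemma.

\begin{lemma}[Gaussian lower solutions]\label{key}
Let $I\subset(c_l^*,c_r^*)$ be compact and let $\omega\in(0,1)$. There are $a>0$ and $\theta\in(0,1-\omega)$ such that \eqref{gauss} is a lower solution for every $c\in I$ and every $C^1$ function $q$ with $0<q\leqslant\omega$ and $0\leqslant q'\leqslant aq$.
\end{lemma}

\begin{proof}
Write $z=x-ct$ and $g=e^{-az^2}$. By \eqref{id} and $q'(g-\theta)\leqslant aqg$,
\begin{equation}\label{main}
\cL\underline u\leqslant qg\,G_a(c,2az),\qquad
G_a(c,\lambda):=a+c\lambda+1-\int_\R k(y)e^{\lambda y-ay^2}dy.
\end{equation}
The function $G_a$ is continuous in $(c,\lambda)$ and increasing in $a$. For $c\in I$ and $a\in(0,1]$ it has three properties.
\begin{itemize}
\item[(A)] \emph{There is $\Lambda>0$, independent of $a$ and $c$, such that $G_a\leqslant0$ for $|\lambda|\geqslant\Lambda$.} This follows from $G_a\leqslant G_1$ and \eqref{growth}.
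\item[(B)] \emph{There is $r\in(0,f'(0))$ such that $G_a\leqslant r$ on $I\times[-\Lambda,\Lambda]$ for all small $a$.} Indeed, by monotone convergence and \eqref{char}, as $a\downarrow0$,
\[
G_a(c,\lambda)\downarrow f'(0)+c\lambda-H(\lambda)<f'(0),
\]
where the limit may be $-\infty$. So the nested open sets $\{G_a<f'(0)-a\}$ cover the compact set $I\times[-\Lambda,\Lambda]$. One of them, with index $a_0<f'(0)$, contains it. Take $r=f'(0)-a_0$.
\item[(C)] \emph{$G_a(c,\lambda)\to0$ as $(a,\lambda)\to(0,0)$, uniformly in $c$.} This follows from (K1) and dominated convergence.
\end{itemize}

Choose $\rho\in(r,f'(0))$ and $s_0\in(0,\omega)$ such that $f(s)\geqslant\rho s$ on $[0,s_0]$, and let $m=\min_{[s_0,\omega]}f>0$. If $g\geqslant s_0$, then $|2az|\leqslant2\sqrt{a\ln(1/s_0)}$. So by (C) we can fix $a$ so small that (B) holds and
\[
G_a(c,2az)\leqslant m\quad\text{whenever }g\geqslant s_0.
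\]
Then fix $\theta\in(0,1-\omega)$ so small that
\[
rg\leqslant\rho(g-\theta)\quad\text{on the bounded interval }|2az|\leqslant\Lambda.
\]
Now apply \eqref{main}.
\begin{itemize}
\item If $|2az|\geqslant\Lambda$, then $\cL\underline u\leqslant0\leqslant f(\underline u)$.
\item If $|2az|<\Lambda$ and $\underline u\leqslant s_0$, then $\cL\underline u\leqslant rqg\leqslant\rho\underline u\leqslant f(\underline u)$.
\item If $\underline u>s_0$, then $g>s_0$ and $\underline u\leqslant\omega$, so $\cL\underline u\leqslant m\leqslant f(\underline u)$.\qedhere
\end{itemize}
\end{proof}

The next statement is \cite[Theorem 3.3]{XLR}, with the limit \eqref{one} added.

\begin{theorem}[Spreading speeds]\label{thm}
Assume {\rm(H)}, {\rm(K1)} and {\rm(K2)}. Let $u_0$ be continuous, with $0\leqslant u_0\leqslant1$ and $u_0(x_1)>0$ for some $x_1\in\R$. Let $0<\epsilon<(c_r^*-c_l^*)/2$. Then there is $p\in(0,1)$ such that
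\begin{equation}\label{lower}
\inf_{(c_l^*+\epsilon)t\leqslant x-x_1\leqslant(c_r^*-\epsilon)t}u(t,x)\geqslant p\quad\text{for all }t>0,
\end{equation}
and moreover
\begin{equation}\label{one}
\lim_{t\to+\infty}\ \inf_{(c_l^*+\epsilon)t\leqslant x-x_1\leqslant(c_r^*-\epsilon)t}u(t,x)=1.
\end{equation}
If in addition there are $x_0,\Gamma>0$ such that $u_0(x)e^{\lambda_l^*x}\leqslant\Gamma$ for $x\leqslant-x_0$ and $u_0(x)e^{\lambda_r^*x}\leqslant\Gamma$ for $x\geqslant x_0$, then
\begin{equation}\label{upper}
\lim_{t\to+\infty}\ \sup_{x\leqslant(c_l^*-\epsilon)t}u(t,x)=\lim_{t\to+\infty}\ \sup_{x\geqslant(c_r^*+\epsilon)t}u(t,x)=0.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1} (\emph{lower solution}). In this step we may assume $x_1=0$. Let $I=[c_l^*+\epsilon,c_r^*-\epsilon]$ and $\omega\in(0,1)$. Take $a$ and $\theta$ from Lemma \ref{key}, and define $R>0$ by $e^{-aR^2}=\theta$. By Lemma \ref{pos}, there is $q_1\in(0,\omega)$ such that $u(1,\cdot)\geqslant q_1$ on the compact set $I+[-R,R]$. Let $q$ solve
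\begin{equation}\label{logistic}
q'=aq(1-q/\omega)
\end{equation}
with $q(1)=q_1$, so that $q$ increases to $\omega$. For each $c\in I$, the function $\underline u(1,\cdot)$ is at most $q_1$, and it is negative outside $c+[-R,R]$. Hence $\underline u\leqslant u$ for $t\geqslant1$ by Lemma \ref{comp}. At $x=ct$ this gives
\[
u(t,ct)\geqslant(1-\theta)q(t)\geqslant\omega q(t)\geqslant\omega q_1\quad\text{for }t\geqslant1,\ c\in I.
\]
On the compact set $[0,1]\times I$, the function $(t,c)\mapsto u(t,ct)$ is continuous, and it is positive by Lemma \ref{pos} and $u_0(0)>0$. This proves \eqref{lower}. We also get $\liminf_{t\to+\infty}\inf_{c\in I}u(t,ct)\geqslant\omega^2$, and letting $\omega\to1$ proves \eqref{one}.

\emph{Step 2} (\emph{upper solution}). This step is the classical one. If $\lambda\neq0$, $H(\lambda)<+\infty$ and $C>0$, then $\bar u=Ce^{-\lambda(x-c(\lambda)t)}$ satisfies $\cL\bar u=f'(0)\bar u\geqslant f(\bar u)$. For $\lambda\in\{\lambda_l^*,\lambda_r^*\}$ and large $C$, we have $u_0\leqslant\bar u(0,\cdot)$ on $\R$. Lemma \ref{comp} gives
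\[
u(t,x)\leqslant C\min\big\{e^{-\lambda_l^*(x-c_l^*t)},\ e^{-\lambda_r^*(x-c_r^*t)}\big\},
\]
and \eqref{upper} follows.
\end{proof}

\begin{remark}\rm
We never use the equation $c'(\lambda_r^*)=0$. It can fail under (K1), because $\lambda_r^*$ may be an endpoint of the interval where $H$ is finite; see \cite[Section 2]{JZ}. Such kernels need no separate treatment here.
\end{remark}

\begin{remark}\rm
We start the comparison at $t=1$ because a traveling lower solution cannot always be fitted under $u_0$. Let $\phi(x-ct)\geqslant0$ be a nonzero lower solution, with $\phi$ supported in an interval of length $\ell$ and differentiable at a maximum point. The differential inequality at that point gives $\int_{-\ell}^{\ell}k(y)\,dy\geqslant1-f'(0)$. So when $f'(0)<1$, the profiles in the arXiv version of \cite{XLR} cannot be taken arbitrarily narrow, as they are there. For this reason we do not claim the assertion $r_\epsilon(p)\to0$ of \cite[Corollary 3.4]{XLR}, which is not part of the spreading speed theorem.
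\end{remark}

\section{Exponentially decaying initial data}

The following result is given in \cite[Theorem 4.2]{XLR} for $\lambda_l=-\lambda_r$, with $k$ even and decreasing on $(0,+\infty)$ and $f$ of class $C^{1+\delta}$ near $0$. See Ducrot and Jin \cite{DJ} for related results in time-dependent media.

\begin{theorem}\label{exp}
Assume {\rm(H)}, {\rm(K1)} and {\rm(K2)}, and let $\lambda_l^*<\lambda_l<0<\lambda_r<\lambda_r^*$. Let $u_0$ be continuous with $0\leqslant u_0\leqslant1$. Suppose that $u_0(x)e^{\lambda_rx}$ stays between two positive constants as $x\to+\infty$, and that $u_0(x)e^{\lambda_lx}$ does so as $x\to-\infty$. Then for every small $\epsilon>0$, as $t\to+\infty$,
\[
\inf_{c(\lambda_l)+\epsilon\leqslant x/t\leqslant c(\lambda_r)-\epsilon}u(t,x)\to1,\qquad
\sup_{x/t\notin(c(\lambda_l)-\epsilon,\,c(\lambda_r)+\epsilon)}u(t,x)\to0.
\]
Moreover, $c'(\lambda_r)<0$.
\end{theorem}

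\begin{proof}
The second limit follows from Step 2 above with $\lambda\in\{\lambda_l,\lambda_r\}$. We prove the first in two steps.

\emph{Step 1} (\emph{a positive lower bound}). Let $v=H'(\lambda_r)$ and $\sigma_0=H(\lambda_r)-\lambda_rv$. By convexity, $\sigma_0+v\lambda\leqslant H(\lambda)$ for all $\lambda$. Taking $\lambda=\lambda_r^*$ gives
\[
v+\sigma_0/\lambda_r^*\leqslant c_r^*<c(\lambda_r)=v+\sigma_0/\lambda_r.
\]
Hence $\sigma_0>0$. So $c'(\lambda_r)=-\sigma_0/\lambda_r^2<0$, and $v\in(c_l^*,c_r^*)$ by \eqref{char}.

Fix $\sigma\in(0,\sigma_0)$ and take $I=\{v\}$ in the proof of Lemma \ref{key}. If $q'=\sigma q$, then \eqref{main} holds with $G_a+\sigma$ in place of $G_a$. This function still satisfies (A), and it satisfies (B) because $\sigma+v\lambda<H(\lambda)$ for all $\lambda$. Property (C) was needed only where $\underline u>s_0$, which does not occur if $q\leqslant s_0$. We thus obtain $a,\theta,s_0\in(0,1)$ such that
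\[
\gamma e^{\sigma(t-\tau)}\big(e^{-a(x-\xi-vt)^2}-\theta\big)
\]
is a lower solution on $[0,\tau]\times\R$ for all $\tau>0$, $\xi\in\R$ and $\gamma\in(0,s_0]$.

Define $R>0$ by $e^{-aR^2}=\theta$. Fix $\gamma$ small and $\xi_0$ large, so that $u_0\geqslant\gamma e^{-\lambda_r\xi}$ on $\xi+[-R,R]$ for all $\xi\geqslant\xi_0$. If $\xi_0\leqslant\xi\leqslant\sigma\tau/\lambda_r$, the lower solution lies below $u_0$ at $t=0$. Comparison at $t=\tau$ gives
\[
u(\tau,x)\geqslant\gamma(1-\theta)\quad\text{for }v\tau+\xi_0\leqslant x\leqslant(v+\sigma/\lambda_r)\tau.
\]
Note that $v+\sigma/\lambda_r\to c(\lambda_r)$ as $\sigma\to\sigma_0$. Reflection gives the corresponding bound on the left. Since $v$ and its left counterpart lie in $(c_l^*,c_r^*)$, estimate \eqref{lower} covers the region in between for large $\tau$. So for every compact interval $I'\subset(c(\lambda_l),c(\lambda_r))$ there is $p>0$ such that
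\begin{equation}\label{floor}
u(\tau,\cdot)\geqslant p\ \text{ on }\tau I'\quad\text{for all large }\tau.
\end{equation}

\emph{Step 2} (\emph{convergence to $1$}). Take $I'=[c(\lambda_l)+\epsilon/2,c(\lambda_r)-\epsilon/2]$ and $\omega\in(0,1)$. Now let $a$ and $\theta$ be given by Lemma \ref{key} itself for $I=\{v\}$, and define $R$ as before. Let $q$ solve \eqref{logistic} with $q(0)=\min\{p,\omega/2\}$, and choose $T>0$ with $q(T)\geqslant\omega^2$. Comparison with a translate of \eqref{gauss} shows that $u(t,x)\geqslant\omega^3$ whenever $u(t-T,\cdot)\geqslant p$ on $x-vT+[-R,R]$. For large $t$, this interval lies in $(t-T)I'$ for all $x$ with $c(\lambda_l)+\epsilon\leqslant x/t\leqslant c(\lambda_r)-\epsilon$. We apply \eqref{floor} and let $\omega\to1$.
\end{proof}

\end{document}
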